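\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\Large\bf A short proof of the classification of steady states of
excitatory-inhibitory nonlinear neuron models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A network of excitatory and inhibitory noisy leaky integrate and fire neurons
can be modelled by two coupled Fokker-Planck equations. C\'aceres and
Schneider classified its steady states: an inequality between the connectivity
parameters decides the parity of their number, there is exactly one for weak
self-excitation, and there is none for strong self-excitation. We give a short,
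self-contained proof of this theorem. One explicit criterion in the original
statement is false as printed, and we prove it in the form used in the original
proof. We also shorten the proofs of the accompanying results on blow-up and
exponential convergence. Our main tools are an explicit parametrization of the
inhibitory equation and three elementary properties of the firing rate of a
single population.
\end{abstract}

{\footnotesize
\noindent\emph{Mathematics Subject Classification.} 35K60, 35Q92, 82C31, 92B20.

\noindent\emph{Key words and phrases.} Integrate and fire models, steady states,
transfer function, blow-up, entropy.\par}

\section{Introduction}

The Nonlinear Noisy Leaky Integrate and Fire (NNLIF) model describes a large
neural network through the distribution of the membrane potentials of its
neurons; see \cite{brunel} for its derivation and \cite{CR} for a survey. For a
single population, steady states and finite time blow-up were studied in
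\cite{CCP}, and convergence to equilibrium for small connectivity in
\cite{CPSS}. Later, it was shown in \cite{RS} that strong excitation makes all
solutions blow up, while the preprint \cite{Bh} treats relaxation for
inhibition of any strength.

The system with an excitatory and an inhibitory population was analysed by
C\'aceres and Schneider \cite{CS}. Their central result, and the one with the
longest proof, is the classification of steady states
\cite[Theorem 4.1]{CS}. That proof solves the inhibitory equation implicitly,
as $N_I=N_I(N_E)$, and finds the limit of $N_I'$ by a Taylor expansion. It then
studies the monotonicity and the limits of two composite functions in three
parameter regimes, and relies on the one-population arguments of \cite{CCP} at
several points. The only later variant that we know is in \cite{CS18}. It
concerns a model with refractory periods, in which the firing rates are bounded
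a priori and no analysis at infinity is needed.

The purpose of this work is to give a simpler proof of the classification
(Theorem \ref{th_eq}). We take as unknown the \emph{input} $y$ received by the
inhibitory population. Both firing rates are explicit functions of $y$, so the
steady states are the zeros of one explicit function $f(y)$. A single limit of
$f(y)/y$, valid for all parameter values, gives both parity statements. The
formula for $f'$ gives uniqueness, and a linear lower bound on the firing rate
gives nonexistence. There is no implicit differentiation and no division into
regimes, and no earlier result is needed. In addition, our threshold for
uniqueness does not depend on the other three connectivity parameters.

Two points in the statement of \cite{CS} need care. Steady states have to be
counted with multiplicity, and the number $\bar N_E$ in the explicit
nonexistence criterion has to be the one used in the proof of \cite{CS}, not
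the one printed in the statement. We show by examples that the theorem is false
without these two corrections.

Some of the ideas are borrowed. Writing stationary rates through a transfer
function is classical \cite{brunel}. Its representation by a Laplace integral
comes from \cite{CCP}, and appears as a double integral in \cite{Bh}. Solving
one of the two stationary equations explicitly is a familiar device for firing
rate models \cite{WC}. In particular, for power-law transfer functions,
\cite{KT} reduces the steady states to the zeros of a scalar function of one
input, and classifies them using the sign of a determinant. Our contribution is
to show that this device, with the three properties \eqref{props} below, yields
the whole classification for the NNLIF system.

The other two theorems of \cite{CS} are included for completeness. For them we
keep the methods of \cite{CCP,CPSS,CS} and only shorten the arguments.

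Section \ref{sec:model} recalls the model, and Section \ref{sec:bu} deals with
blow-up. The main theorem is proved in Section \ref{sec:ss}, which is
independent of Section \ref{sec:bu}, and the long time behaviour is treated in
Section \ref{sec:lt}. Section \ref{sec:ex} contains the examples, which are not
used in any proof.

\section{The model and its solutions}\label{sec:model}

Let $V_R<V_F$ be the reset and threshold potentials, and put $L=V_F-V_R$. For
$\alpha=E,I$, the probability density $\rho_\alpha(v,t)$ on $(-\infty,V_F]$ and
the firing rate $N_\alpha(t)\ge0$ satisfy
\begin{equation}\label{model}
\left\{\begin{aligned}
&\partial_t\rho_\alpha+\partial_v\big[h^\alpha(v,N_E,N_I)\rho_\alpha\big]
-a_\alpha(N_E,N_I)\,\partial_v^2\rho_\alpha=N_\alpha\,\delta(v-V_R),\\
&N_\alpha=-a_\alpha\,\partial_v\rho_\alpha(V_F,t),\qquad
\rho_\alpha(V_F,t)=\rho_\alpha(-\infty,t)=0,\qquad
\rho_\alpha(\cdot,0)=\rho_\alpha^0 .
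\end{aligned}\right.
\end{equation}
Section \ref{sec:bu} allows general coefficients. Elsewhere, as in \cite{CS},
$a_E$ and $a_I$ are positive constants and $h^\alpha=V_0^\alpha-v$, with inputs
\begin{equation}\label{inputs}
V_0^E=b_E^EN_E-b_I^EN_I,\qquad V_0^I=b_E^IN_E-b_I^IN_I+c,\qquad
c=(b_E^I-b_E^E)\,\nu .
\end{equation}
Here $b_k^\alpha\ge0$ are the connectivity parameters and
$\nu=\nu_{E,ext}\ge0$ is the external rate. Integrals without limits are taken
over $v\in(-\infty,V_F)$, and $H$ is the Heaviside function.

\begin{definition}
A \emph{weak solution} on $[0,T^*)$ consists of probability densities
$\rho_\alpha(\cdot,t)$ and nonnegative $N_\alpha\in L^1_{loc}([0,T^*))$ such
that
\begin{equation}\label{weak}
\frac{d}{dt}\int\phi\,\rho_\alpha
=\int\big(h^\alpha\phi'+a_\alpha\phi''\big)\rho_\alpha
+N_\alpha\,[\phi(V_R)-\phi(V_F)]
\end{equation}
holds, in integrated form from $t=0$, for all smooth $\phi$ with $\phi$,
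$v\phi'$ and $\phi''$ bounded.

A \emph{fast-decaying classical solution} is a solution of \eqref{model} with
$N_\alpha\in C([0,T^*))$ and $\rho_\alpha\in C([0,T^*);L^1)$ such that, for
$t>0$, $\rho_\alpha$ is of class $C^{2,1}$ on $(-\infty,V_R]$ and on
$[V_R,V_F]$, and $v\rho_\alpha,\ \partial_v\rho_\alpha\to0$ as $v\to-\infty$,
locally uniformly in $t$.
\end{definition}

\section{Blow-up in finite time}\label{sec:bu}

In \cite{CCP} blow-up was obtained for one population from an exponential
moment, and \cite[Theorem 3.1]{CS} extends this to \eqref{model}. A weight in
time removes the inhibitory rate, after which the one-population argument
applies directly.

\begin{theorem}\label{th_bu}
Assume that $h^E+v\ge b_E^EN_E-b_I^EN_I$ and $a_E\ge a_m>0$. Consider a weak
solution on $[0,T^*)$ with $\int_0^tN_I\,ds\le Mt$ for all $t<T^*$. Let $\mu>0$
be such that $\gamma:=\mu(\mu a_m-V_F-b_I^EM)>0$. If
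\begin{equation}\label{conc}
b_E^E\,\mu\int e^{\mu v}\rho_E^0\ \ge\ e^{\mu V_F}-e^{\mu V_R},
\end{equation}
then $T^*<\infty$. In particular, the solution is not global if $\rho_E^0$ is
fixed and $b_E^E$ is large enough, or if $b_E^E>0$ is fixed and $\rho_E^0$ is
concentrated enough near $V_F$.
\end{theorem}

\begin{proof}
Let $\theta=e^{\mu V_F}-e^{\mu V_R}$ and
\[
w(t)=\exp\Big(\mu b_I^E\Big[\int_0^tN_I\,ds-Mt\Big]\Big)\int e^{\mu v}\rho_E .
\]
The weight is at most $1$. Hence $w\le e^{\mu V_F}$, and \eqref{weak} with
$\phi=e^{\mu v}$ gives
\[
w'\ge\gamma w+N_E\,(\mu b_E^Ew-\theta).
\]
The function $u=\mu b_E^Ew-\theta$ satisfies $u(0)\ge0$ and
$u'\ge\mu b_E^EN_Eu$, so $u\ge0$. Therefore
$w(0)e^{\gamma t}\le w(t)\le e^{\mu V_F}$, which bounds $T^*$. Condition
\eqref{conc} clearly holds for large $b_E^E$. For fixed $b_E^E$ we take
$\mu\ge1/b_E^E$, and it holds once $\int e^{\mu v}\rho_E^0$ is close to
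$e^{\mu V_F}$.
\end{proof}

\begin{remark}
The proof in \cite{CS} uses $V_F>0$ and fixes an exponent
$\mu\ge(b_I^EM+2V_F)/a_m$, which is admissible here. Its concentration
condition is \eqref{conc} with the larger right hand side $e^{\mu V_F}$.
\end{remark}

\section{Steady states and convergence to equilibrium}

\subsection{Steady states}\label{sec:ss}

As in \cite{CCP,CS}, stationary densities are continuous and piecewise $C^1$.
For a population with diffusion $a$ and constant input $m$, one integration of
\eqref{model} gives
\begin{equation}\label{flux}
(m-v)\rho-a\rho'=N\,H(v-V_R),\qquad\rho(V_F)=0,
\end{equation}
that is,
\begin{equation}\label{profile}
\rho(v)=\frac Na\int_{\max(v,V_R)}^{V_F}e^{\frac{(w-m)^2-(v-m)^2}{2a}}\,dw .
\end{equation}
We integrate in $v$ first, substituting $v=w-as$. For $a=a_\alpha$ the mass of
$\rho$ is then $N\tau_\alpha(m)$, where
\begin{equation}\label{tau}
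\tau_\alpha(m)=\int_0^\infty e^{-sm}\kappa_\alpha(s)\,ds,\qquad
\kappa_\alpha(s)=e^{-a_\alpha s^2/2}\int_{V_R}^{V_F}e^{sw}\,dw .
\end{equation}
In terms of the \emph{transfer functions} $\Phi_\alpha=1/\tau_\alpha>0$, the
steady states therefore correspond one to one to the solutions of
\begin{equation}\label{system}
N_E=\Phi_E(V_0^E),\qquad N_I=\Phi_I(V_0^I).
\end{equation}

To state the theorem in the notation of \cite{CS}, let $N_I(N_E)$ be the
solution of the second equation for given $N_E$ (Step 2 below shows that it
exists and is unique), and put
$I_1(N_E)=\tau_E\big(b_E^EN_E-b_I^EN_I(N_E)\big)$. The \emph{multiplicity} of a
steady state is its order as a root of $N_EI_1(N_E)=1$. Finally, let
\begin{equation}\label{Delta}
\Delta=(L-b_E^E)(L+b_I^I)+b_I^Eb_E^I
=L^2-\big[L(b_E^E-b_I^I)+b_E^Eb_I^I-b_I^Eb_E^I\big].
\end{equation}
The two cases of \cite[Theorem 4.1]{CS} are $\Delta<0$ and $\Delta>0$.

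\begin{theorem}\label{th_eq}
Assume that $b_I^E>0$ and $b_E^I>0$, and count steady states with multiplicity.
\begin{enumerate}
\item If $\Delta<0$, the number of steady states is finite and even, possibly
zero. If $b_E^E$ is large enough, the other parameters being fixed, there is no
steady state. Specifically, there is none if
\begin{equation}\label{Nbar}
\bar N_E=\max\big\{N\ge0:\ b_E^EN\le2\big(V_F+b_I^EN_I(N)\big)\big\}
\end{equation}
exists and
\begin{equation}\label{criterion}
\max\Big\{2I_1(0)\big(V_F+b_I^EN_I(\bar N_E)\big),\ \frac{b_E^Ib_I^E}{b_I^I},\
2L\Big\}<b_E^E .
\end{equation}
\item If $\Delta>0$, the number of steady states is finite and odd. If $b_E^E$
is small enough, there is exactly one. Specifically, $K_E=\sup_\R\Phi_E'$ is
finite, and $b_E^E\le1/K_E$ suffices.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1. Each transfer function is real analytic, with $\Phi'>0$ and}
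\begin{equation}\label{props}
\Phi'(+\infty)=\frac1L,\qquad L\Phi(m)>m-V_F,\qquad\Phi'(-\infty)=0 .
\end{equation}
The kernel $\kappa$ in \eqref{tau} is positive and continuous, has Gaussian
decay, and $\kappa(0)=L$. So $\tau$ is analytic, $\tau'<0$ and
$\Phi'=-\tau'/\tau^2>0$. As $m\to+\infty$, dominated convergence gives
\[
m\tau(m)=\int_0^\infty e^{-s}\kappa(s/m)\,ds\to L,\qquad
-m^2\tau'(m)=\int_0^\infty se^{-s}\kappa(s/m)\,ds\to L,
\]
which proves the first property. Next, $\kappa'\le(V_F-as)\kappa$. Multiplying
by $e^{-sm}$ and integrating, we get $m\tau-L\le V_F\tau+a\tau'$, that is,
\[
0<a\Phi'\le\Phi\,(L\Phi+V_F-m).
\]
This contains the second property. It also gives the third, because
$\tau(m)\ge e^{-m}\int_1^\infty\kappa\,ds$ for $m\le0$, so that
$\Phi(m)=O(e^m)$ as $m\to-\infty$.

By \eqref{props}, $K_\alpha=\sup\Phi_\alpha'$ belongs to $[1/L,\infty)$ and,
with $m_+=\max(m,0)$,
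\begin{equation}\label{asymp}
\Phi_\alpha(m)=\frac{m_+}{L}+o(|m|)\qquad\text{as }|m|\to\infty .
\end{equation}

\emph{Step 2. Reduction to one explicit equation.}
The second equation of \eqref{system} holds with $V_0^I=y$ if and only if
\[
N_I=\Phi_I(y)\qquad\text{and}\qquad
N_E=n(y):=\frac{y+b_I^I\Phi_I(y)-c}{b_E^I}.
\]
Hence the steady states are given by the real zeros of
\[
f(y)=n(y)-\Phi_E(x(y)),\qquad\text{where }\ x(y)=b_E^En(y)-b_I^E\Phi_I(y).
\]
Since $n'\ge1/b_E^I$, the function $n$ is an increasing analytic diffeomorphism
of $\R$; we call its zero $y_0$. Thus $N_I(\cdot)=\Phi_I\circ n^{-1}$ and
$I_1(n(y))=1/\Phi_E(x(y))$. In particular $nI_1(n)-1=f/\Phi_E(x)$, so the
multiplicities are the orders of the zeros of $f$.

\emph{Step 3. Parity and uniqueness.}
For $y\le y_0$ we have $f(y)<0$. As $y\to+\infty$, \eqref{asymp} gives
$n(y)/y\to A:=(L+b_I^I)/(Lb_E^I)>0$, and then
\[
\frac{f(y)}y\ \longrightarrow\ A-\frac1L\Big(b_E^EA-\frac{b_I^E}L\Big)_+
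=\min\Big\{A,\ \frac{\Delta}{L^2b_E^I}\Big\}.
\]
If $\Delta\ne0$, the analytic function $f$ thus has the sign of $\Delta$ near
$+\infty$. It has finitely many zeros, and their total multiplicity is even if
$\Delta<0$ and odd if $\Delta>0$.

If $b_E^E\le1/K_E$, then $b_E^E\le L$, so $\Delta>0$ and $f$ has a zero. It is
unique and simple, because
\[
f'=\big(1-b_E^E\Phi_E'(x)\big)\,n'+b_I^E\,\Phi_E'(x)\,\Phi_I'>0 .
\]

\emph{Step 4. Nonexistence.}
Suppose that there is a steady state, corresponding to a zero $y>y_0$ of $f$.
By \eqref{props}, $LN_E>V_0^E-V_F$, that is,
\begin{equation}\label{apriori}
(b_E^E-L)\,N_E<V_F+b_I^EN_I .
\end{equation}
Since $V_0^I\le b_E^I(N_E+\nu)$ and $\Phi_I$ is increasing and Lipschitz, we
have $b_I^EN_I\le C(1+N_E)$ with $C$ independent of $b_E^E$. If $b_E^E>L+C$,
then $V_0^E\ge-C$, so $N_E\ge\Phi_E(-C)$, and \eqref{apriori} gives
$(b_E^E-L-C)\,\Phi_E(-C)<V_F+C$. This is impossible for large $b_E^E$.

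Finally, assume \eqref{criterion}. As $b_E^E>2L$, \eqref{apriori} shows that
$N_E$ belongs to the set in \eqref{Nbar}. Hence
\[
N_E\le\bar N_E\le\frac{2\big(V_F+b_I^EN_I(\bar N_E)\big)}{b_E^E}<\frac1{I_1(0)} .
\]
On the other hand, $b_E^Ix'=b_E^E+(b_E^Eb_I^I-b_E^Ib_I^E)\Phi_I'>0$, so
$N_E=\Phi_E(x(y))>\Phi_E(x(y_0))=1/I_1(0)$. This is a contradiction.
\end{proof}

The next two remarks compare the statement with that of \cite{CS}.

\begin{remark}
In \cite{CS} the parity is deduced from the values of $N_EI_1(N_E)$ at $0$ and
at infinity, so multiplicities are implicit there. With the other parameters
fixed, they matter only for countably many values of $b_I^E$. Indeed, for
$y>y_0$ the equation $f=0$ reads $b_I^E=(b_E^En-\Phi_E^{-1}(n))/\Phi_I$, and a
multiple zero is a critical point of the right hand side. That function is
analytic and tends to $+\infty$ at $y_0$, so it has at most countably many
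critical points.
\end{remark}

\begin{remark}\label{rem_Nbar}
The statement in \cite{CS} defines $\bar N_E$ as the largest root $N\ge0$ of
\begin{equation}\label{printed}
b_E^EN=2\big(V_F+b_E^IN_I(N)\big).
\end{equation}
Its proof uses instead the largest root of
$b_E^EN=2(V_F+b_I^EN_I(N))$, together with the fact that the left hand side is
the larger one beyond that root. This is exactly the number \eqref{Nbar}. It
exists if $V_F+b_I^EN_I(0)>0$ and $b_E^E>2b_I^Eb_E^I/(L+b_I^I)$, because
$N_I(N)/N\to b_E^I/(L+b_I^I)$ by Step 3. Both inequalities are invoked in
\cite{CS} to construct $\bar N_E$.
\end{remark}

\subsection{Long time behaviour}\label{sec:lt}

Exponential convergence for small connectivity was proved in
\cite[Theorem 4.3]{CS} by the entropy method of \cite{CCP,CPSS}. We use the
same entropy, and we make explicit the regularity that is needed to
differentiate it. One Hardy inequality, of the kind that underlies the
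Poincar\'e inequality of \cite{CCP}, then controls all the terms.

Let $\beta=\max(b_E^E+b_I^E,\,b_E^I+b_I^I)$ and assume that
$2\beta\max(K_E,K_I)\le1$. Then \eqref{system} is the fixed point equation of a
$\frac12$-contraction of $\R^2$ in the maximum norm. So there is a unique
steady state $(\rho_\alpha^\infty,N_\alpha^\infty)$, and its rates and inputs
are bounded uniformly in the connectivity parameters. We set
\[
p_\alpha=\frac{\rho_\alpha}{\rho_\alpha^\infty},\qquad
E[t]=\sum_{\alpha=E,I}\int\rho_\alpha^\infty\,(p_\alpha-1)^2 .
\]
In this subsection, constants depend only on $a_E$, $a_I$, $V_R$, $V_F$ and
$\nu$.

\begin{theorem}\label{th_lt}
There are $\varepsilon,\lambda>0$ such that every fast-decaying classical
solution with $E[0]<\infty$ and $\beta\sqrt{1+E[0]}\le\varepsilon$ satisfies
$E[t]\le e^{-\lambda t}E[0]$. In particular, this holds if $\beta$ is small
enough and $E[0]<1/(2\beta)$.
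\end{theorem}

\begin{proof}
In the first two steps we fix $\alpha$, omit it, and write $q=\rho^\infty$.

\emph{Step 1. A Hardy inequality.}
The function $Q(v)=\int_{-\infty}^vq-H(v-V_R)$ satisfies $|Q|\le Cq$. Indeed,
by \eqref{profile}, $q$ is comparable to $V_F-v$ on $[V_R,V_F]$, while to the
left of $V_R$ it is a Gaussian and $Q/q$ is increasing. Let $u=p-p(V_R)$ and
$v_0<V_R$. Since $u(V_R)=Q(V_F)=0$ and $Q(v_0)>0$,
\[
\int_{v_0}^{V_F}qu^2\,dv\le-2\int_{v_0}^{V_F}Qu\,\partial_vp\,dv
\le2C\int_{v_0}^{V_F}q\,|u\,\partial_vp|\,dv .
\]
We apply the Cauchy-Schwarz inequality and let $v_0\to-\infty$. As
$\int q=\int qp=1$, we obtain
\begin{equation}\label{hardy}
\int q(p-1)^2+(p(V_R)-1)^2=\int qu^2\le C\int q(\partial_vp)^2 .
\end{equation}

\emph{Step 2. The entropy production.}
Let $r(t)$ be the difference between the input \eqref{inputs} and its
stationary value. By \eqref{flux}, the equation reads
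\[
q\,\partial_tp=-\partial_vW,\qquad
W=-aq\,\partial_vp+rqp+(N^\infty p-N)H(v-V_R),
\]
where $W$ is continuous and vanishes at $-\infty$ and at $V_F$. Moreover,
$p(V_F)=N/N^\infty$ by l'H\^opital's rule. Multiplying by $2p$ and integrating
by parts, we find
\begin{equation}\label{production}
\frac d{dt}\int q(p-1)^2=-2a\int q(\partial_vp)^2
-\frac{(N-N^\infty p(V_R))^2}{N^\infty}+2r\int qp\,\partial_vp .
\end{equation}
To justify this at $-\infty$, multiply first by $2p_k$, where
$p_k=\min(p,k)$, and put $G_k(p)=\int_0^p2\min(s,k)\,ds\in[p_k^2,p^2]$. Then
$\frac d{dt}\int qG_k(p)$ equals the right hand side of \eqref{production},
with $p_k$ in the two integrals and with the nonpositive middle term
$N^\infty[(p_k-N/N^\infty)^2]_{V_R}^{V_F}$. The inequalities of Young and
Gronwall bound $\int qG_k(p)$ and $\int_0^t\!\int q(\partial_vp_k)^2$ uniformly
in $k$. Monotone and dominated convergence then give \eqref{production} in
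integrated form.

\emph{Step 3. Conclusion.}
Let $-D$ be the sum over $\alpha$ of the first two terms on the right of
\eqref{production}. By \eqref{hardy}, $E\le CD$ and, for each population,
\[
|N-N^\infty|\le|N-N^\infty p(V_R)|+N^\infty|p(V_R)-1|\le C\sqrt D .
\]
So $|r|\le C\beta\sqrt D$, while $|\int qp\,\partial_vp|\le C\sqrt{(1+E)D}$.
Therefore
\[
\frac{dE}{dt}\le-\big(1-C_1\beta\sqrt{1+E}\,\big)D .
\]
Take $\varepsilon=1/(2C_1)$. The bracket is initially at least $1/2$, and it
cannot decrease while it is positive. Hence $dE/dt\le-D/2\le-E/(2C)$. The last
assertion follows from $\beta\sqrt{1+1/(2\beta)}\to0$ as $\beta\to0$.
\end{proof}

\section{Examples}\label{sec:ex}

This section shows why Theorem \ref{th_eq} departs from the printed statement
of \cite{CS}. We take $\nu=0$ and $L=1$, and keep the notation of its proof.
Recall that a steady state exists as soon as $f$ is positive somewhere.

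\medskip
\emph{\textbf{The criterion with the printed $\bar N_E$.}}
Let $V_R=1$, $V_F=2$ and $a_E=a_I=1$, as in the simulations of \cite{CS}, so
that $\Phi_E=\Phi_I=\Phi$. For large $k$ take
\[
b_E^E=k+2,\qquad b_I^E=k^3,\qquad b_E^I=k^2,\qquad b_I^I=k^4 .
\]
Then $\Delta<0$, $b_E^Ib_I^E/b_I^I=k$, $n=y/k^2+k^2\Phi(y)$ and $x=2n+y/k$.
Since $\Phi(m)=O(e^m)$ at $-\infty$, we have $-\sqrt k<y_0<0$, and so
$I_1(0)=\tau(y_0/k)\le\tau(-1)$. With $N=n(y)$, equation \eqref{printed}
becomes $kn(y)+2y/k^2=4$. It has a unique root $y>y_0$, at which $kn\le5$ and
$V_F+b_I^EN_I=2+kn-y/k\le8$. Thus \eqref{criterion} holds for large $k$ with
the printed $\bar N_E$.

However, $n(0)>2$ for large $k$, so at the point where $n(y)=1/2$ we have $y<0$
and $x<1$. The first four terms of the series of $(e^s-1)/s$ give
\[
\tau(1)=\int_0^\infty e^{-s^2/2}\,\frac{e^s-1}s\,ds
>\frac76\sqrt{\frac\pi2}+\frac7{12}>2 .
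\]
Hence $f(y)>1/2-\Phi(1)>0$, and there is a steady state.

\medskip
\emph{\textbf{Parity without multiplicities.}}
In the same example, let now $b_E^E\ge k+2$ and let $b_I^E=b$ be slightly
smaller than $k^3$. Still $\Delta<0$. For $y>y_0$, $f$ has the sign of
$B_b(y)-b_E^E$, where $B_b=(\Phi^{-1}(n)+b\,\Phi)/n$. We have $B_b\to-\infty$
at $y_0$. For $y\ge0$ we have $\Phi(x)>x-2\ge2n-2>n$, so $B_b<k+2$ there. By
the previous example, $B_b>k+2$ somewhere. So $B_b$ has a maximum $g(b)>k+2$,
which is attained only in $(y_0,0)$.

The function $g$ is convex, and we choose $b$ at which it is differentiable.
Every maximizer then satisfies $\Phi(y)/n(y)=g'(b)$. Since
$n/\Phi=k^2+y\tau(y)/k^2$ is strictly increasing for $y<0$, the maximizer is
unique. For $b_E^E=g(b)$ there is thus exactly one steady state, although
$\Delta<0$.

\medskip
\emph{\textbf{The largest root when the set in \eqref{Nbar} is unbounded.}}
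For general $V_R<V_F$ it is not enough to correct the index in
\eqref{printed}. Take
\[
V_F=\epsilon,\quad V_R=\epsilon-1,\quad b_E^E=5,\quad
b_I^E=15/\epsilon-1,\quad b_E^I=\epsilon,\quad b_I^I=3 .
\]
Fix $a_E$ so large that $\Phi_E(-1)>5$ for all $\epsilon\in(0,1)$. Then take
$\epsilon$ small, and finally $a_I$ small. We have $\Delta<0$,
$b_E^Ib_I^E/b_I^I<5$, $n=(y+3\Phi_I)/\epsilon$ and $x=5y/\epsilon+\Phi_I$. As
$a_I\to0$, \eqref{tau} gives $\Phi_I(y)\to0$ for $y<\epsilon$, and
$\Phi_I(2\epsilon)\to1/\log(1+1/\epsilon)$.

The equation $b_E^EN=2(V_F+b_I^EN_I(N))$ reads
$y-(3-2\epsilon/5)\Phi_I(y)=2\epsilon^2/5$, and it has a root in
$(0,\epsilon/2)$. Every root satisfies $y>2\Phi_I(y)>2(y-\epsilon)$, hence
$y<2\epsilon$ and $0<n(y)<5$. Also $x(y_0)\ge-b_I^E\Phi_I(0)\ge-1$, so
$1/I_1(0)>5$. Therefore \eqref{criterion} holds with the largest root in place
of $\bar N_E$. But $x(2\epsilon)\le11$ and
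$n(2\epsilon)\ge2/(\epsilon\log(1+1/\epsilon))>\Phi_E(11)$, so there is a
steady state.

In this last example the reset potential lies below the leak potential. We do
not know whether such an example exists when it lies above, as it does in the
derivation of the model in \cite{CS}. The case of an unbounded set in
\eqref{Nbar} is not covered by the proof in \cite{CS} either (see Remark
\ref{rem_Nbar}).

\medskip
To sum up, the classification of steady states uses nothing about the
Fokker-Planck equation beyond the fact that its transfer function is positive
and analytic, has a positive derivative and satisfies \eqref{props}. It
therefore holds for any other two-population model of the form \eqref{system}
with these properties.

\end{document}
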